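\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the Huang--Sudakov theorem\\ on nonnegative edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be an $r$-uniform hypergraph on $n$ vertices with equal codegrees, and
give its vertices real weights with nonnegative sum. Huang and Sudakov proved
that if $n>10r^3$, then $H$ has at least $\delta(H)$ edges of nonnegative
weight, with equality only when these edges form a star. We give a one-page
double counting proof, which treats all weightings at once and needs only
$n\ge 2r^3$. A short additional argument lowers the bound to $n\ge r^3+r^2$,
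where the leading constant is best possible.
\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph on a set $V$ of $n$ vertices. For a
weighting $w:V\to\mathbb{R}$ and a set $S\subseteq V$, put
$w(S)=\sum_{v\in S}w(v)$. Call an edge $e$ \emph{nonnegative} if $w(e)\ge0$ and
\emph{negative} otherwise, and write $e^+(H)$ for the number of nonnegative
edges. How small can $e^+(H)$ be when $w(V)\ge0$? If one vertex has weight $n-1$
and all others have weight $-1$, then the nonnegative edges form a \emph{star},
the family of all edges through one vertex. So the minimum degree $\delta(H)$ is
always attainable, and one would like to know when nothing smaller is.

\begin{definition}
We say that $H$ has the \emph{MMS property} if $e^+(H)\ge\delta(H)$ whenever
$w(V)\ge0$.
\end{definition}

The name refers to Manickam, Mikl\'os and Singhi \cite{MM,MS}, who conjectured
that the complete $r$-uniform hypergraph has this property for $n\ge4r$. Alon,
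Huang and Sudakov \cite{AHS} proved this for $n\ge\min\{33r^2,2r^3\}$, and Frankl
\cite{Frankl} found a short argument for $n\ge\frac32r^3$. The range was extended
to $n\ge8r^2$ by Chowdhury, Sarkis and Shahriari \cite{CSS}, and to
$n\ge10^{46}r$ by Pokrovskiy \cite{Pok}. Recent preprints of Fan and Chen
\cite{FC} and of Wen and Lv \cite{WL} give proofs of the full conjecture.

All these results concern the complete hypergraph. Huang and Sudakov \cite{HS}
showed that for $n>10r^3$ it is enough to have \emph{equal codegrees}, meaning
that every two vertices lie in the same number $\lambda$ of edges. Their theorem
implies the vector space analogue of the conjecture, which was settled at the same
time in \cite{CSS}. The purpose of this note is to give a simpler proof of their
theorem, which also yields a better constant.

\begin{theorem}\label{thm:main}
If an $r$-uniform hypergraph $H$ on $n\ge2r^3$ vertices has equal codegrees and
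$w(V)\ge0$, then $e^+(H)\ge\delta(H)$. Equality holds only if the nonnegative
edges form a star.
\end{theorem}

The proof in \cite{HS} sorts the weights and splits into three cases, one of them
subdivided, according to the ratio of the $2r$-th largest weight to the largest.
In each case it estimates the number of nonnegative edges through individual heavy
vertices and corrects for overlaps. We use the total positive weight instead. It
bounds the number of negative edges through the heaviest vertex from above, and
the number of nonnegative edges missing that vertex from below, and it cancels
when the two bounds are compared.

Several ingredients come from earlier work. The comparison of these two numbers,
and the passage to the complement of a negative edge through the heaviest vertex,
appear in \cite{AHS,HS}. Identity \eqref{eq:star} below and the idea of changing
the weights on that edge are both used in \cite{HS}, the latter in Section~4 of
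that paper. Counting nonnegative edges through their total weight is central to
\cite{CSS,IM}, and for the complete hypergraph a first moment bound in the spirit
of Lemma~\ref{lem:count}(i) is proved in \cite{FC}. Our proofs do not rely on any
result from these papers.

With a little more work, the same method gives the best leading constant.

\begin{theorem}\label{thm:sharp}
The conclusion of Theorem~\ref{thm:main} holds for all $n\ge r^3+r^2$.
\end{theorem}

The closest earlier result is due to Ihringer and Meagher \cite{IM}, whose work on
partial geometries gives a bound of the form $r^3+O(r^{5/2})$ when $\lambda=1$.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main},
followed by its application to vector spaces. In Section~\ref{sec:tight} we prove
Theorem~\ref{thm:sharp} and compare it with lower bounds. We end with a remark on
stability and an open question.

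\section{From equal codegrees to the MMS property}\label{sec:main}

The cases $r=1$ and $\lambda=0$ are trivial, so assume $r\ge2$ and $\lambda\ge1$.
Counting the pairs that contain a given vertex shows that every vertex has degree
$d=\lambda(n-1)/(r-1)$. Put
\[
D=d-\lambda=\lambda\,\frac{n-r}{r-1}.
\]
The edges through a vertex $v$ cover $v$ exactly $d$ times and every other vertex
exactly $\lambda$ times. Hence every function $g:V\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:star}
\sum_{e\ni v}g(e)=D\,g(v)+\lambda\,g(V).
\end{equation}

\begin{lemma}\label{lem:count}
Let $w(V)\ge0$, and let $x(v)=\max\{w(v),0\}$ be the positive part of $w$.
\begin{enumerate}
\item[\rm(i)] If $w(v)\ge0$, then
$\displaystyle\sum_{e\ni v,\ w(e)<0}x(e)\le\lambda\,x(V)$.
\item[\rm(ii)] $\displaystyle D\,x(V)\le r\sum_{e:\ w(e)\ge0}x(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $y=x-w$ is nonnegative, with $y(v)=0$ and $y(V)\le x(V)$. Every
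negative edge has $x(e)<y(e)$, so by \eqref{eq:star} the sum is at most
$\sum_{e\ni v}y(e)=\lambda y(V)\le\lambda x(V)$.

(ii) For every vertex $v$, identity \eqref{eq:star} gives
\[
D\,w(v)\le\sum_{e\ni v}w(e)\le\sum_{e\ni v,\ w(e)\ge0}x(e).
\]
The right side is nonnegative, so it is also at least $D\,x(v)$. Now sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be a vertex of largest weight. Let $b$ be the number of negative edges
through $z$, and $c$ the number of nonnegative edges missing $z$, so that
$e^+(H)=d-b+c$. If $b=0$, the whole star at $z$ is nonnegative and both assertions
hold. Otherwise we show that $c>b$. Suppose to the contrary that $b\ge1$ and
$c\le b$. Some weight is negative, so $w(z)>0$.

Among the negative edges through $z$, choose $f$ with $x(f)$ smallest, and scale
the weights so that $x(f)=1$. Then every weight is at most $w(z)\le1$. Put
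$s=x(V\setminus f)$, and note that $s\ge w(V\setminus f)>0$. By
Lemma~\ref{lem:count}(i) with $v=z$,
\[
b\le\lambda(1+s).
\]

Let $w'$ be obtained from $w$ by setting the weights on $f$ to zero. Then
$w'(V)>0$, and the positive part $x'$ of $w'$ has $x'(V)=s$. An edge that is
nonnegative for $w'$ either meets $f$ or is one of the edges counted by $c$. Each
vertex outside $f$ lies in at most $r\lambda$ edges that meet $f$, so the sum of
$x'(e)$ over the edges meeting $f$ is at most $r\lambda s$. Also, every edge has
$x'(e)\le\min\{r,s\}$, so the sum over the edges counted by $c$ is at most
\[
c\min\{r,s\}\le\lambda(1+s)\min\{r,s\}\le\lambda(s+rs).
\]
Lemma~\ref{lem:count}(ii), applied to $w'$, now gives $Ds\le r(2r+1)\lambda s$.
This says that $n\le r+r(2r+1)(r-1)=2r^3-r^2$, a contradiction.
\end{proof}

As in \cite{HS}, the theorem applies to vector spaces. Manickam and Singhi
\cite{MS} conjectured the following statement for $m\ge4k$. With the smaller
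constant, no values of the parameters need separate treatment.

\begin{corollary}\label{cor:vector}
Let $k\ge2$ and $m\ge3k+1$. Give the $1$-dimensional subspaces of
$\mathbb{F}_q^m$ weights with nonnegative sum. Then at least
${m-1\brack k-1}_q$ of the $k$-dimensional subspaces have nonnegative total
weight.
\end{corollary}

\begin{proof}
Take the $1$-dimensional subspaces as vertices and the $k$-dimensional subspaces
as edges. This hypergraph has equal codegrees, degree ${m-1\brack k-1}_q$, and
edges of size $r=(q^k-1)/(q-1)$. Theorem~\ref{thm:main} applies because
\[
2r^3\le\frac{q(q^{3k}-1)}{q-1}\le\frac{q^m-1}{q-1}=n.\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} For $m=3k$ we have $n=r(q^{2k}+q^k+1)>r^3+r^2$. So
Theorem~\ref{thm:sharp} extends the corollary to $m\ge3k$, the range obtained in
\cite{CSS}.

\section{The tightness of the bound on $n$}\label{sec:tight}

Suppose that $r-1$ is a prime power. Huang and Sudakov \cite{HS} observed that the
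lines of the projective space $PG(3,r-1)$, which has $r^3-2r^2+2r$ points, admit
a zero-sum weighting with exactly $d$ nonnegative edges that do not form a star.
Ihringer and Meagher \cite{IM} gave hypergraphs with the same parameters that do
not have the MMS property. Thus the bound in Theorem~\ref{thm:sharp} is within
$3r^2$ of the truth for these $r$.

To prove that theorem we use the following immediate consequence of
Lemma~\ref{lem:count}(i). If $w(V)\ge0$ and a vertex $v$ lies in at least $t$
negative edges, then
\begin{equation}\label{eq:single}
t\,x(v)\le\lambda\,x(V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Define $z$, $b$ and $c$ as in Section~\ref{sec:main}. Again it suffices to derive
a contradiction from $b\ge1$ and $c\le b$. Put $\theta=b/D$.

First suppose that $\theta<1/r$. Take a negative edge $f$ through $z$, define $w'$
and $x'$ as before, and scale so that $x'(V)=1$. Through each vertex outside $f$,
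the number of edges that are negative for $w'$ is at least
\[
d-r\lambda-c>d-r\lambda-\frac Dr=\lambda\,\frac{n-r^2}{r}\ge r^2\lambda.
\]
By \eqref{eq:single} for $w'$, every vertex has $x'(v)\le1/r^2$, so every edge has
$x'(e)\le1/r$. The sum of $x'(e)$ over the edges meeting $f$ is at most
$r\lambda$. Therefore Lemma~\ref{lem:count}(ii) gives
$D\le r(r\lambda+c/r)<r^2\lambda+D/r$. This means that $n<r^3+r$, a contradiction.

Now suppose that $\theta\ge1/r$. Here we work with $w$ itself, scaled so that
$x(V)=1$. By \eqref{eq:single}, every vertex $v$ satisfies
$b\,x(v)\le b\,x(z)\le\lambda$. A vertex $v\ne z$ lies in at most $\lambda+c$
nonnegative edges, and hence in at least $D-b$ negative ones. So it also satisfies
$(D-b)x(v)\le\lambda$. Adding the two inequalities gives $D\,x(v)\le2\lambda$. It
follows that the sum of $x(e)$ over the nonnegative edges missing $z$ is at most
\[
br\min\{\lambda/b,\,2\lambda/D\}=r\lambda\min\{1,2\theta\}.
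\]
By \eqref{eq:star}, the sum of $x(e)$ over all edges through $z$ is
$D\,x(z)+\lambda$. The negative edges contribute at least $b\,x(z)$, so the
nonnegative ones contribute at most
\[
(D-b)x(z)+\lambda\le\lambda\max\{1,1/\theta\}.
\]
Lemma~\ref{lem:count}(ii) now yields
\[
D\le r\lambda\bigl(r\min\{1,2\theta\}+\max\{1,1/\theta\}\bigr).
\]
The expression in parentheses is at most $r+2$. This is clear for $\theta\ge1/2$.
On the interval $[1/r,1/2]$ the expression is the convex function
$2r\theta+1/\theta$, which equals $r+2$ at both ends. Hence $D\le r(r+2)\lambda$,
that is, $n\le r^3+r^2-r$. This is again a contradiction.
\end{proof}

For $r\ge2$, both proofs remain valid if $H$ has repeated edges, counted with
multiplicity. In that setting there is a simple lower bound for every $r\ge3$. As
in the examples of \cite{HS,IM}, the positive weight is spread evenly over a
subhypergraph that itself has codegree $\lambda$.

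\begin{proposition}\label{prop:example}
For every $r\ge3$ there is an $r$-uniform hypergraph on $r^3-1$ vertices, with
repeated edges allowed, that has equal codegrees but not the MMS property.
\end{proposition}

\begin{proof}
Partition $V$ into sets $A$ and $B$ with $|A|=r^2$ and $|B|=r^3-r^2-1$. We use all
$r$-sets of three types: those inside $A$, those with exactly one vertex in $A$,
and those inside $B$. Sets of the same type receive the same rational
multiplicity. Choose the first two multiplicities so that every pair meeting $A$
has codegree $1$. A vertex of $B$ then lies in sets of the second type of total
multiplicity $r^2$, so these sets give each pair in $B$ codegree
$r^2(r-2)/(|B|-1)<1$. Choose the third multiplicity to raise this to $1$. Clearing
denominators gives a hypergraph with all codegrees equal to some $\lambda\ge1$.

Put weight $|B|$ on each vertex of $A$ and weight $-|A|$ on each vertex of $B$, so
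that $w(V)=0$. An edge of the second type has weight $|B|-(r-1)|A|=-1$. Thus only
the edges inside $A$ are nonnegative, and their number is
\[
\lambda\,\frac{r^2(r^2-1)}{r(r-1)}=\lambda\,\frac{r^3-r}{r-1}
<\lambda\,\frac{r^3-2}{r-1}=d.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} also gives stability. If $b\ge1$ and we do not
assume $c\le b$, the same computation shows that
$D\le r^2\lambda+r(r+1)\lambda\,c/b$. For $n\ge3r^3$ this forces $c\ge2b$, which
holds trivially when $b=0$ as well. The family of nonnegative edges then differs
from the star at $z$ in $b+c\le3(e^+(H)-\delta(H))$ edges. For the complete
hypergraph, Fan and Chen \cite{FC} obtain an estimate of this kind for all
$n\ge4r$.

When repeated edges are allowed and $r\ge3$, Theorem~\ref{thm:sharp} and
Proposition~\ref{prop:example} show that the least $n_0$ such that equal codegrees
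force the MMS property for all $n\ge n_0$ lies between $r^3$ and $r^3+r^2$. We do
not know whether $n_0=r^3+O(r)$.

\end{document}
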